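\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ball}{\mathbb{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[A short proof for a restricted $2$-plane transform]{A short proof of the
$L^p\to L^q$ bounds for a restricted $2$-plane transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dendrinos, Mustata and Vitturi showed that the $2$-plane transform along the
normal planes of a quadratic surface of codimension $2$ has the best possible
$L^p\to L^q$ bounds, up to a critical line, exactly when the surface is
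well-curved in Gressman's sense. We give a short, self-contained proof of both
halves of their theorem. Two observations do most of the work. Minimising a
norm reduces the Hessians to a pair with $B_1^2+B_2^2=cI$, whose determinant
has root multiplicities that can be bounded by a trace. One application of
H\"older's inequality then gives the strong-type estimate. Normal forms of
pencils, invariant polynomials, refinements and sublevel set estimates are not
needed.
\end{abstract}

\maketitle

\section{Introduction}

The $k$-plane transform sends a function on $\R^n$ to its integrals over affine
$k$-planes. Its Lebesgue space theory was developed by S.~W.~Drury
\cite{Drury} and M.~Christ \cite{Christ84}, among others. When only some
directions are allowed, the available estimates depend on how the set of
directions is curved. This note concerns the case studied by S.~Dendrinos,
A.~Mustata and M.~Vitturi \cite{DMV}, in which the planes are normal to a
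quadratic surface of codimension $2$.

Let $d\ge2$, let $Q_1,Q_2$ be real quadratic forms on $\R^d$, and let
$\Sigma\subset\R^{d+2}$ be the image of $[-1,1]^d$ under
$\phi(\xi):=(\xi,Q_1(\xi),Q_2(\xi))$. Write $A=(A_1,A_2)$ for the pair of
Hessians $A_i:=\nabla^2Q_i$, and for $u=(s,t)\in\R^2$ put
\[ A(u):=sA_1+tA_2,\qquad \Delta_A(u):=\det A(u). \]
With $\Omega:=[-1,1]^2$, the operator of \cite{DMV} is
\[ \T f(x,\xi):=\int_\Omega f(x-A(u)\xi,u)\,du,
\qquad (x,\xi)\in\R^d\times[-1,1]^d. \]
Fix $C>0$. We call $\T$ \emph{$L^p\to L^q$ bounded} if
$\|\T f\|_{L^q(\R^d\times[-1,1]^d)}\lesssim\|f\|_{L^p}$ for all $f$ supported
in $\{|y|\le C\}\times\Omega$.

\subsection{Main results}

Curvature is measured by the affine invariant surface measure $\nu_\Sigma$ of
P.~Gressman \cite{G19}, whose density is written out in \eqref{eq:density}.

\begin{definition}
The surface $\Sigma$ is \emph{well-curved} if the density of $\nu_\Sigma$ is
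nowhere zero, and \emph{flat} if it is everywhere zero.
\end{definition}

Our aim is to reprove the main theorem of \cite{DMV}. Set
$(p_0,q_0):=\big(\frac{d+4}4,\frac{d+4}2\big)$.

\begin{theorem}[Dendrinos--Mustata--Vitturi]\label{thm:main}
Let $\Sigma$ and $\T$ be as above.
\begin{enumerate}[(i)]
\item If $\Sigma$ is well-curved, then $\T$ is $L^p\to L^q$ bounded whenever
$1\le p,q\le\infty$ and
\begin{equation}\label{eq:range}
2+\frac dq>\frac{d+2}p,\qquad \frac2q\ge\frac1p.
\end{equation}
\item Otherwise $\Sigma$ is flat, and $(p_0,q_0)$ has a neighbourhood
containing no $(p,q)$ for which $\T$ is $L^p\to L^q$ bounded.
\end{enumerate}
\end{theorem}

Part (i) comes from two propositions. The first is algebraic. Its statement is
known, being one implication of Theorem~2 of \cite{DMV}.

\begin{proposition}\label{prop:roots}
Suppose that $\Sigma$ is well-curved. If $\ell$ is a non-zero real linear form
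and $\ell^m$ divides $\Delta_A$, then $m\le d/2$. In particular
$\Delta_A\not\equiv0$.
\end{proposition}

The second is analytic, and holds for every $A$.

\begin{proposition}\label{prop:holder}
Let $1<p<\infty$ and $\gamma:=1/(2p-2)$. If
$J:=\int_{[-2,2]^2}|\Delta_A(u)|^{-\gamma}\,du$ is finite, then
\[ \|\T f\|_{L^{2p}}\le J^{1-1/p}\,\|f\|_{L^p}. \]
\end{proposition}

We know of the following earlier approaches.
\begin{enumerate}[i)]
\item In \cite{DMV}, Proposition~\ref{prop:roots} is proved with Geometric
Invariant Theory (GIT), a Jordan-type normal form for pairs of symmetric
matrices, and a separate analysis of the case $\Delta_A\equiv0$. (The
corresponding fact for complex pencils of quadrics appears in \cite{AL}; see
also the introduction of \cite{Byun}.) The Method of Refinements and a sublevel
set estimate give restricted weak-type bounds. Part (ii) returns to the
structure theory of pencils to build counterexamples case by case.
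\item As noted in \cite{DMV}, the refinements can be replaced by Gressman's
nonconcentration inequalities \cite{G22} or his testing conditions
\cite{Gtest}. The algebraic part of the argument is still required.
\item Gressman later characterised best possible $L^p$-improving for general
Radon-like transforms \cite{G23,G24}, including the endpoint in the polynomial
case. These much broader theorems rest on \cite{Gtest}, and hence on Guth's
visibility lemma, and on differential inequalities for Nash functions. Their
hypotheses concern a trilinear form and must still be related to $\nu_\Sigma$.
\end{enumerate}

The proof below uses only linear algebra, calculus, H\"older's inequality and
Riesz--Thorin interpolation, and it never distinguishes between types of
pencils. The saving comes from the proofs of the two propositions, which we
have not seen elsewhere.

Several ingredients are borrowed. The group action and the use of $\Delta_A$
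come from \cite{DMV}. Minimising the norm over an orbit is the method of Kempf
and Ness \cite{KN}, which also underlies \cite{G19}. The change of variables in
Proposition~\ref{prop:holder} is a form of Drury's identity
\cite{Drury,Christ84}, and for indicator functions it is a case of the one in
\cite[Theorem~1]{G22}. The H\"older step that we combine with it is a dual form
of the reverse Young inequality \cite{Leindler,BL}. For part (ii) we follow the
strategy of \cite{G23,G24}, which turns instability into Knapp examples.

We do not treat the critical line excluded from \eqref{eq:range}, nor the
further theorems of \cite{DMV} on non-quadratic surfaces and on the estimates
that survive for flat ones.

\subsection{Structure of the paper}
Section~\ref{sec:orbits} restates well-curvedness as a lower bound for a norm
on an orbit. Section~\ref{sec:roots} proves Proposition~\ref{prop:roots}.
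Section~\ref{sec:proof} proves Proposition~\ref{prop:holder} and part (i) of
Theorem~\ref{thm:main}, and Section~\ref{sec:flat} proves part (ii).

\subsection*{Notation}
All matrices are real. The closed unit ball of $\R^n$ is $\Ball^n$, and $|E|$
is the Lebesgue measure of $E$. Constants implicit in $\lesssim$ and $\sim$ may
depend on $d,A,C,p,q$.

\section{Affine invariant measure and orbits}\label{sec:orbits}

In this section we unwind the definition of well-curvedness. For
$M\in SL_d(\R)$ let $X_i:=\sum_jM_{ij}\partial_j$. Up to normalisation, the
measure $\nu_\Sigma$ of \cite{G19} is defined by
\begin{equation}\label{eq:density}
\frac{d\nu_\Sigma}{d\xi}:=\inf_{M\in SL_d(\R)}\Big(\sum
\det\big(X_{i_1}\phi,\dots,X_{i_d}\phi,X_jX_k\phi,X_lX_m\phi\big)^2
\Big)^{\frac d{2(d+4)}},
\end{equation}
where all $d+4$ indices are summed over $\{1,\dots,d\}$.

Give the space of pairs $B=(B_1,B_2)$ of symmetric $d\times d$ matrices the
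norm $\|B\|^2:=\tr(B_1^2+B_2^2)$, and define $B(u)$ and $\Delta_B$ as for $A$.
The group $G:=SL_d(\R)\times SL_2(\R)$ acts linearly on this space by
\[ (g\cdot B)(u):=M\,B(N^\top u)\,M^\top,\qquad g=(M,N). \]
The compact subgroup $K:=SO(d)\times SO(2)$ preserves the norm, and
\begin{equation}\label{eq:equivariance}
\Delta_{g\cdot B}(u)=\Delta_B(N^\top u).
\end{equation}

\begin{lemma}\label{lem:orbit}
Let $\mu:=\inf_{g\in G}\|g\cdot A\|$. Then $\Sigma$ is well-curved if $\mu>0$,
and flat if $\mu=0$.
\end{lemma}

\begin{proof}
Fix $M$, put $B_i:=MA_iM^\top$, and let $\Gamma:=(\tr B_iB_j)_{i,j=1,2}$ be
their Gram matrix. The first $d$ coordinates of $X_i\phi$ form the $i$th row of
$M$, while $X_jX_k\phi=(0,(B_1)_{jk},(B_2)_{jk})$. The matrices in
\eqref{eq:density} are therefore block triangular, and by Lagrange's identity
the sum there equals
\[ d!\sum_{j,k,l,m}\big((B_1)_{jk}(B_2)_{lm}-(B_1)_{lm}(B_2)_{jk}\big)^2
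=2\,d!\det\Gamma. \]
On the other hand,
\[ \inf_{N\in SL_2(\R)}\|(M,N)\cdot A\|^2
=\inf_{N\in SL_2(\R)}\tr(N\Gamma N^\top)=2\sqrt{\det\Gamma}. \]
In the last equality, $\ge$ is the arithmetic-geometric mean inequality for the
eigenvalues of $N\Gamma N^\top$, and $\le$ follows by rotating $\Gamma$ to
diagonal form and then optimising over diagonal $N$. Taking the infimum in $M$,
we find that the density is the constant $(d!\,\mu^4/2)^{d/(2d+8)}$.
\end{proof}

\section{Consequences of well-curvedness}\label{sec:roots}

In this section we bound the root multiplicities of $\Delta_A$, and deduce the
integrability that Proposition~\ref{prop:holder} asks for. A multiple root
persists under limits, so we are free to replace $A$ by a shortest element of
the closure of its orbit.

\begin{proof}[Proof of Proposition~\ref{prop:roots}]
Choose $g_n\in G$ with $\|g_n\cdot A\|\to\mu$, where $\mu>0$ by
Lemma~\ref{lem:orbit}. By \eqref{eq:equivariance}, each $\Delta_{g_n\cdot A}$
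is divisible by the $m$th power of a non-zero real linear form. After composing
$g_n$ with a rotation of $\R^2$, we may take this form to be $t$. Let $B$ be a
subsequential limit of $g_n\cdot A$. Divisibility by $t^m$ is the vanishing of
certain coefficients, so it passes to the limit, as does the inequality
$\|gg_n\cdot A\|\ge\mu$. Thus
\[ t^m\mid\Delta_B,\qquad
\|g\cdot B\|\ge\mu=\|B\|\quad\text{for all }g\in G. \]

We differentiate $\|g\cdot B\|^2$ at its minimum, the identity. Along
$g=(e^{\tau H},I)$, with $H$ symmetric and traceless, this gives
$4\tr\big(H(B_1^2+B_2^2)\big)=0$. Along $g=(I,\diag(e^\tau,e^{-\tau}))$ it
gives $\tr B_1^2=\tr B_2^2$. Hence, with $c:=\mu^2/d>0$,
\begin{equation}\label{eq:balanced}
B_1^2+B_2^2=cI,\qquad \tr B_2^2=\frac{cd}2.
\end{equation}

Let $W:=\ker B_1$ and $k:=\dim W$. Since $B_1$ is symmetric,
\[ W=\ker B_1^2=\ker(B_2^2-cI). \]
So $W$ is invariant under $B_2$ as well as $B_1$, and by symmetry so is
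$W^\perp$. Consequently
\[ \Delta_B(1,t)=t^k\,\det(B_2|_W)\,\det\big((B_1+tB_2)|_{W^\perp}\big). \]
The first determinant on the right is non-zero because $B_2^2=cI$ on $W$. The
second is non-zero at $t=0$ because $B_1$ is injective on $W^\perp$. Therefore
$m\le k$. Finally, $B_2^2$ is positive semidefinite, so \eqref{eq:balanced}
gives
\[ ck=\tr(B_2^2|_W)\le\tr B_2^2=\frac{cd}2, \]
and $m\le d/2$. The zero polynomial is divisible by every power of $\ell$, so
this also shows that $\Delta_A\not\equiv0$.
\end{proof}

\begin{corollary}\label{cor:integrable}
If $\Sigma$ is well-curved and $0<\gamma<2/d$, then $|\Delta_A|^{-\gamma}$ is
integrable on $[-2,2]^2$.
\end{corollary}

\begin{proof}
In polar coordinates the integral is at most
\[ \int_0^3r^{1-\gamma d}\,dr\int_0^{2\pi}
|\Delta_A(\cos\theta,\sin\theta)|^{-\gamma}\,d\theta. \]
By Proposition~\ref{prop:roots}, $\Delta_A(\cos\theta,\sin\theta)$ has finitely
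many zeros in $[0,2\pi]$, each of order at most $d/2$. Since $\gamma d<2$, both
integrals converge.
\end{proof}

\begin{remark}
This integrability is the condition of Christ \cite{ChristThesis} and
Mockenhaupt \cite{Mock} from Fourier restriction theory; see \cite{CLMP} for
its relation to other notions of curvature. The use of polar coordinates in
this context is credited in \cite{DMV} to J.~Wright.
\end{remark}

\section{Proof of Theorem \ref{thm:main} for well-curved surfaces}
\label{sec:proof}

We first prove the estimates on the line $q=2p$, and then interpolate.

\subsection{H\"older's inequality and change of variables}

\begin{proof}[Proof of Proposition~\ref{prop:holder}]
Write $w=w(u,v):=|\Delta_A(u-v)|$. As $J<\infty$, we have $w>0$ almost
everywhere. Let $F\ge0$ be a bounded Borel function on $\Omega$ and put
$S:=\int_\Omega F$. By the choice of $\gamma$,
\[ F(u)F(v)=\big[F(u)^pF(v)^pw\big]^{\frac1{2p-1}}
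\big[F(u)w^{-\gamma}\big]^{\frac{p-1}{2p-1}}
\big[F(v)w^{-\gamma}\big]^{\frac{p-1}{2p-1}}. \]
The three outer exponents add up to $1$, and each of the last two brackets has
integral at most $JS$ over $\Omega^2$. H\"older's inequality therefore gives
\[ S^{2(2p-1)}\le(JS)^{2p-2}\iint_{\Omega^2}F(u)^pF(v)^p\,w\,du\,dv, \]
and hence
\begin{equation}\label{eq:reverse}
\Big(\int_\Omega F\Big)^{2p}\le
J^{2p-2}\iint_{\Omega^2}F(u)^pF(v)^p\,w\,du\,dv.
\end{equation}

By positivity of $\T$ and monotone convergence, we may assume that $f$ is
Borel, non-negative and bounded. Apply \eqref{eq:reverse} to
$F(u)=f(x-A(u)\xi,u)$ and integrate over all $(x,\xi)\in\R^{2d}$. For fixed
$u,v$, the linear map
\[ (x,\xi)\mapsto(y,z):=(x-A(u)\xi,\;x-A(v)\xi) \]
has Jacobian $|\det(A(u)-A(v))|=w$, so that $w\,dx\,d\xi=dy\,dz$. Thus
\[ \|\T f\|_{L^{2p}}^{2p}\le J^{2p-2}\iint_{\Omega^2}\iint_{\R^{2d}}
f(y,u)^pf(z,v)^p\,dy\,dz\,du\,dv\le J^{2p-2}\|f\|_{L^p}^{2p}. \qedhere \]
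\end{proof}

\subsection{Conclusion}

Let $\Sigma$ be well-curved. For $p_0<p<\infty$ we have $1/(2p-2)<2/d$, so
$\T$ is $L^p\to L^{2p}$ bounded by Proposition~\ref{prop:holder} and
Corollary~\ref{cor:integrable}. It is also $L^\infty\to L^\infty$ bounded, and
$L^1\to L^1$ bounded by Fubini's theorem. The support condition on $f$ confines
$\T f$ to a fixed bounded set, so in any estimate we may decrease $q$. This
settles \eqref{eq:range} when $p>p_0$.

Now let $(p,q)$ satisfy \eqref{eq:range} with $p\le p_0$. For $p_0<r<\infty$,
Riesz--Thorin interpolation between $L^1\to L^1$ and $L^r\to L^{2r}$ shows that
$\T$ is $L^p\to L^{q(r)}$ bounded, where
\[ 1-\frac1{q(r)}=\frac{2r-1}{2r-2}\Big(1-\frac1p\Big)
\longrightarrow\frac{d+2}d\Big(1-\frac1p\Big)
\qquad\text{as }r\downarrow p_0. \]
The first condition in \eqref{eq:range} says exactly that this limit exceeds
$1-1/q$. So $q<q(r)$ for $r$ close to $p_0$, and part (i) follows. \qed

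\section{Flat surfaces}\label{sec:flat}

In this section we prove part (ii). Suppose that $\Sigma$ is not well-curved.
By Lemma~\ref{lem:orbit}, $\mu=0$ and $\Sigma$ is flat. To exclude a whole
neighbourhood of exponents, we need the orbit of $A$ to approach $0$ at a
definite rate. The next lemma provides one. It is a case of the real
Hilbert--Mumford criterion \cite{Birkes}, and we include the elementary proof
by singular values (compare \cite[Section~2.1]{G24}).

\begin{lemma}\label{lem:rate}
If $\mu=0$, there are $R\ge1$ and $g_n=(M_n,N_n)\in G$, $n\ge1$, such that
$\|g_n\cdot A\|\le2^{-n}\|A\|$ and the operator norms of $M_n$, $M_n^{-1}$ and
$N_n$ are at most $R^n$.
\end{lemma}

\begin{proof}
Let $D\subset G$ consist of the pairs of positive diagonal matrices. The
singular value decomposition gives $G=KDK$. Since $K$ is compact and preserves
the norm, there are sequences $h_m\in D$ and $k_m\in K$ with
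$h_mk_m\cdot A\to0$ and $k_m\to k\in K$.

An element $(\diag(a_1,\dots,a_d),\diag(b_1,b_2))$ of $D$ multiplies the
$(i,j)$ entry of the $l$th matrix of a pair by the factor $a_ia_jb_l$. If an
entry of $k\cdot A$ is non-zero, then the same entry of $k_m\cdot A$ is
eventually bounded away from zero, so the corresponding factor of $h_m$ tends
to $0$. There are finitely many entries, so some $h:=h_m$ multiplies each
non-zero entry of $k\cdot A$ by a factor in $(0,\frac12]$. Take $g_n:=h^nk$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
With the notation of Lemma~\ref{lem:rate}, define the ellipsoids
\[ X:=R^{-n}M_n^\top\Ball^d,\qquad U:=R^{-n}N_n^\top\Ball^2,\qquad
Y:=(1+\|A\|)(2R^2)^{-n}M_n^{-1}\Ball^d. \]
Then $X\subset[-1,1]^d$, $U\subset\Omega$, and $2Y\subset C\Ball^d$ for large
$n$. As $\det M_n=\det N_n=1$,
\[ |X|\sim R^{-dn},\qquad|U|\sim R^{-2n},\qquad|Y|\sim(2R^2)^{-dn}. \]
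If $\xi=R^{-n}M_n^\top\xi'\in X$ and $u=R^{-n}N_n^\top u'\in U$, then
\[ |M_nA(u)\xi|=R^{-2n}\,|(g_n\cdot A)(u')\xi'|\le(2R^2)^{-n}\|A\|, \]
so $A(u)\xi\in Y$. The function $f:=\mathbf 1_{2Y\times U}$ therefore has
$\T f=|U|$ on $Y\times X$, and
\[ \frac{\|\T f\|_{L^q}}{\|f\|_{L^p}}\gtrsim
|U|^{1-\frac1p}|X|^{\frac1q}|Y|^{\frac1q-\frac1p}\sim\Lambda(p,q)^n,
\qquad
\Lambda(p,q):=2^{\frac dp-\frac dq}\,R^{\frac{2d+2}p-\frac{3d}q-2}. \]
At $(p_0,q_0)$ the exponent of $R$ is $\frac{8d+8-6d}{d+4}-2=0$, so
$\Lambda(p_0,q_0)=2^{2d/(d+4)}>1$. By continuity, $\Lambda>1$ on a
neighbourhood of $(p_0,q_0)$. Letting $n\to\infty$ rules out $L^p\to L^q$
boundedness throughout that neighbourhood.
\end{proof}

\begin{remark}
The converse of Proposition~\ref{prop:roots} was not needed, but it now follows
easily. In the proof of Lemma~\ref{lem:rate}, let $\diag(b,b^{-1})$ be the
second component of $h$. By \eqref{eq:equivariance},
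$\Delta_{k\cdot A}(b^ns,b^{-n}t)\to0$, so each monomial $s^jt^{d-j}$ present in
$\Delta_{k\cdot A}$ has $b^{2j-d}<1$. Hence $\Delta_{k\cdot A}$ is divisible by
$s^m$ or by $t^m$ for some $m>d/2$. Non-real linear factors of a non-zero
$\Delta_A$ come in conjugate pairs, so their multiplicity never exceeds $d/2$.
This recovers Theorem~2 of \cite{DMV}: $\Sigma$ is well-curved exactly when
$\Delta_A\not\equiv0$ and all its complex linear factors have multiplicity at
most $d/2$.
\end{remark}

\end{document}
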